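\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\cart}{\operatorname{Cart}}
\newcommand{\cod}{\operatorname{cod}}
\newcommand{\pbcorner}{\ar[dr, phantom, very near start, "\lrcorner"]}

\title{Short Proofs of Definability and Non-definability\\
  for Lifting Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  A theorem of Swan states that the lifting structures generated by a
  family of maps in a Grothendieck fibration are definable, or locally
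  representable, whenever the codomain of the family is tiny. We give
  a shorter proof in the same generality. The analysis of universal
  lifting problems is replaced by applying one hom functor to one
  diagram in the arrow category.

  The formula obtained in this way also shows when definability
  fails. By applying it to the constant family on the subobject
  classifier, we derive Swan's non definability results for linear
  intervals and for intervals with detachable diagonal from a single
  short lemma. We also obtain a converse: for an interval with
  disjoint endpoints in a topos, Kan fibration structures are
  definable exactly when the interval is tiny.
\end{abstract}

\section{Introduction}

\subsection{Definability}

To build a universe of maps with some structure, one wants to
classify, for a given map \(f : X \to Y\), the structures on all of
its pullbacks. That is, one wants a map \(R \to Y\) such that
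structures on \(g^\ast f\) correspond naturally to factorisations of
\(g\) through \(R\). For properties rather than structures this is
B\'{e}nabou's definability \cite{benabou}. Shulman \cite{shulman}
considered the version for structures and called it local
representability. We follow Swan \cite{swan} in keeping the older
name.

The structures of most interest in the semantics of type theory are
choices of diagonal fillers against a family of maps
\(m : A \to B\). These are the right map structures of the algebraic
weak factorisation system (awfs) cofibrantly generated by \(m\), when
it exists. The main general result of \cite{swan}, Theorem 7.12 there,
says that they are definable as soon as \(B\) is a tiny family of
objects. We prove it below as Theorem \ref{thm:main}.

\subsection{Tiny objects}

The use of a tiny interval to construct universes was suggested by
Sattler \cite[Remark 8.3]{sattler} and carried out by Licata, Orton,
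Pitts and Spitters \cite{lops} and by Awodey \cite{awodey}. Arguments
of this kind have two steps. The first describes structures on
\(g^\ast f\) in terms of \(f\) and \(\hom(B, g)\). The second
transposes this description across two adjunctions. The second step is
formal, and we take it over from \cite{lops, swan}; see also
\cite[Example 3.12]{shulman}. The representing object we obtain is
necessarily the same as Swan's.

Our simplification is in the first step. Swan \cite[Lemma 7.11]{swan}
moves to the fibre over an object of lifting problems, factors a
square there, identifies one factor as a universal lifting problem,
and translates its fillers back to the base. The result then has to be
matched with a pullback of \(\hom(B, g)\). For cartesian exponentials,
Kapulkin and Li \cite[Section 1]{kapulkinli} reach a similar
description through presheaves of restricted lifting problems. In
\cite{accrs} and \cite[Section 5.1]{crs} one starts from a classifier
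for trivial fibrations and transports it along a Leibniz construction.

We observe that the whole step is an instance of the fact that hom
functors preserve pullbacks, provided that we use the functor
\(\hom(m, -)\) on the arrow category and apply it to
\(1_X \to f \to 1_Y\). No universal lifting problem, auxiliary notion
of structure or pasting of pullbacks is needed, and the domain \(A\)
is never mentioned in the proof. The underlying point of view, that
lifting problems are morphisms of arrows and fillers are
factorisations through an identity arrow, is folklore. Lifting
problems over a fibration were developed in \cite{swanlift}.

\subsection{Non definability}

The other results announced in the abstract of \cite{swan} say that
Kan fibration structures are not definable when the interval is
linearly ordered, as in simplicial sets, or has detachable diagonal,
as in Bezem--Coquand--Huber cubical sets. The simplicial case is due
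to Sattler \cite[Appendix D]{vdbergfaber}. Swan gives two separate
proofs, each with its own family of objects over the square.

We keep the strategy, used by Sattler and by Swan in the linear case,
of finding two structures that agree on a cover. However, we show that
the constant family with fibre \(\Omega\) always suffices. This gives
one proof for both results. It also gives the converse in Theorem
\ref{thm:converse}, which appears to be new.

\subsection*{A note on foundations}

All limits, adjoints and representing objects are understood to be
chosen. We use neither excluded middle nor the axiom of choice. We
take definitions from \cite{swan}, but none of its results.

\section{Some background}
\label{sec:background}

We work in the setting of \cite[Sections 4.5 and 7]{swan}. Thus
\(\BB\) has finite limits, and \(q : \EE \to \BB\) is a locally small
fibration whose fibres have pullbacks that are preserved by
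reindexing.\footnote{The condition on pullbacks says that the codomain
  functor on vertical maps, \(\cod : V(\EE) \to \EE\), is a
  fibration. It is presupposed in \cite{swan}, where lifting
  structures form a notion of structure on that fibration.} We fix a
map \(m : A \to B\) in \(\EE_I\) and an object \(J\) of \(\BB\), and
write
\[
  \CC := \EE_J, \qquad \DD := \BB/(I \times J).
\]

For \(D \in \EE_I\) and \(X \in \CC\), local smallness provides an
object \(\hom(D, X)\) of \(\DD\). Maps into it from
\(\langle u, v \rangle : K \to I \times J\) correspond naturally to
maps \(u^\ast D \to v^\ast X\) in \(\EE_K\). For \(f : X \to Y\) in
\(\CC\) we put
\(\hom(m, f) := \hom(A, X) \times_{\hom(A, Y)} \hom(B, Y)\). In other
words, \(\hom(m, -) : \CC^\to \to \DD\) is the functor characterised
by
\begin{equation}
  \label{eq:hom}
  \DD\bigl(\langle u, v \rangle, \hom(m, f)\bigr) \;\cong\;
  \EE_K^\to(u^\ast m, v^\ast f).
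\end{equation}
There are canonical maps
\[
  \hom(B, X) \xrightarrow{\;t_f\;} \hom(m, f)
  \xrightarrow{\;p_f\;} \hom(B, Y),
\]
given on generalised elements by \(t_f(d) = (d m, f d)\) and
\(p_f(a, b) = b\).

\begin{defn}
  A \emph{lifting structure} on \(f\) is a section of \(t_f\). A
  \emph{homomorphism} is a morphism of \(\CC^\to\) that commutes with
  the given sections. We write \(\chi\) for the forgetful functor from
  structured maps to \(\CC^\to\), and call it the \emph{lifting notion
    of structure generated by \(m\), restricted to \(J\)}.
\end{defn}

A lifting structure restricts along a pullback square in exactly one
way that makes the square a homomorphism, as we will see in the proof
of Lemma \ref{lem:formula}. So each \(f : X \to Y\) gives a presheaf
\(\bar{\chi}_f\) on \(\CC/Y\), sending \(g\) to the set of lifting
structures on \(g^\ast f\).

\begin{defn}
  We say \(\chi\) is \emph{definable} if every \(\bar{\chi}_f\) is
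  representable.
\end{defn}

Swan phrases this as the existence of a right adjoint to
\(\cart(\chi)\), the restriction of \(\chi\) to cartesian maps. The
two conditions are the same, since \((\cart(\chi) \downarrow f)\) is
equivalent to the category of elements of \(\bar{\chi}_f\), and both
ask for this category to have a terminal object.

\begin{defn}[Swan]
  We say \(B\) is \emph{tiny relative to \(J\)} if
  \(\hom(B, -) : \CC \to \DD\) has a right adjoint.
\end{defn}

\section{Tiny objects and definable lifting structures}
\label{sec:tiny}

The following lemma needs no assumption on \(B\).

\begin{lemma}
  \label{lem:formula}
  Let \(f : X \to Y\) be a map in \(\CC\). Naturally in
  \(g \in \CC/Y\), lifting structures on \(g^\ast f\) correspond to
  maps \(p_f^\ast \hom(B, g) \to t_f\) over \(\hom(m, f)\).
\end{lemma}

\begin{proof}
  Let \(f' : X' \to Z\) be the pullback of \(f\) along
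  \(g : Z \to Y\), and consider the following diagram in \(\CC^\to\).
  \[
    \begin{tikzcd}[column sep=large]
      1_{X'} \ar[r, "{(1, f')}"] \ar[d] \pbcorner &
      f' \ar[r, "{(f', 1)}"] \ar[d] \pbcorner &
      1_Z \ar[d, "{(g, g)}"] \\
      1_X \ar[r, swap, "{(1, f)}"] & f \ar[r, swap, "{(f, 1)}"] & 1_Y
    \end{tikzcd}
  \]
  Both squares are pullbacks, because each of their components is
  either the square defining \(f'\) or has identities as its
  horizontal sides.

  Now apply \(\hom(m, -)\). It preserves pullbacks by \eqref{eq:hom},
  since reindexing does. A square into an identity map is determined
  by its bottom edge, so \(\hom(m, 1_X) \cong \hom(B, X)\) naturally
  in \(X\). We therefore get two pullbacks in \(\DD\).
  \[
    \begin{tikzcd}
      \hom(B, X') \ar[r, "t_{f'}"] \ar[d] \pbcorner &
      \hom(m, f') \ar[r, "p_{f'}"] \ar[d] \pbcorner &
      \hom(B, Z) \ar[d, "{\hom(B, g)}"] \\
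      \hom(B, X) \ar[r, swap, "t_f"] & \hom(m, f) \ar[r, swap, "p_f"] &
      \hom(B, Y)
    \end{tikzcd}
  \]
  The right square says that the middle vertical map is
  \(p_f^\ast \hom(B, g)\). The left square says that its lifts through
  \(t_f\) correspond to sections of \(t_{f'}\).

  For naturality, note that the diagram is functorial in \(g\). By the
  left pullback, the square induced by a map \(h\) of \(\CC/Y\)
  commutes with two given sections exactly when the corresponding
  lifts are related by precomposition with \(p_f^\ast \hom(B, h)\).
\end{proof}

\begin{thm}[Swan]
  \label{thm:main}
  If \(\BB\) is locally cartesian closed and \(B\) is tiny relative to
  \(J\), then the lifting notion of structure generated by
  \(m : A \to B\), restricted to \(J\), is definable.
\end{thm}

\begin{proof}
  Write \(F := \hom(B, -)\), and let \(G\) be its right adjoint, with
  unit \(\eta\). Given \(f : X \to Y\), let \(k := \prod_{p_f} t_f\),
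  an object of \(\DD/FY\). By Lemma \ref{lem:formula} and the two
  adjunctions we have, naturally in \(g\),
  \[
    \bar{\chi}_f(g) \;\cong\; (\DD/FY)(Fg, k) \;\cong\;
    (\CC/Y)\bigl(g, \eta_Y^\ast(Gk)\bigr).
  \]
  The last step holds because a map \(h\) satisfies
  \(k \circ h = Fg\) if and only if its transpose \(\bar{h}\)
  satisfies \(Gk \circ \bar{h} = \eta_Y \circ g\).
\end{proof}

\begin{rmk}
  The only dependent products used are those along the maps
  \(p_f\). The proof therefore also applies to category indexed
  families as in \cite[Corollary 7.16]{swan}, where these maps are
  discrete fibrations of small categories and hence exponentiable.
\end{rmk}

\section{Non definable lifting structures}
\label{sec:nondef}

We now take \(q\) to be the codomain fibration on a topos \(\CC\),
with \(J = 1\), and take \(m\) to be a monomorphism. In the internal
language \(m\) is a family of inclusions
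\((A_i \subseteq B_i)_{i \in I}\), and
\(\hom(B, Z) = \sum_{i \in I} Z^{B_i}\).

\subsection{Constant families}

Apply Lemma \ref{lem:formula} to a map \(W \to 1\). It says that a
lifting structure on the projection \(W \times Z \to Z\) is an
operation in \(\CC\) that takes
\[
  i \in I, \qquad \gamma : B_i \to Z, \qquad a : A_i \to W
\]
to an extension \(s(i, \gamma, a) : B_i \to W\) of \(a\). Restriction
along \(h : Z' \to Z\) replaces \(\gamma\) with \(h \circ \gamma\).
Nothing constrains the way in which the extension depends on
\(\gamma\).

For \(W = \Omega\), a variant of the usual proof that \(\Omega\) is
injective gives an extension for every truth value \(w\):
\begin{equation}
  \label{eq:ext}
  e_w(a)(b) \;:=\; (b \in A_i \,\vee\, w) \;\wedge\;
  \bigl(b \in A_i \to a(b)\bigr).
\end{equation}
When \(b \in A_i\) this equals \(a(b)\), as required. When \(a\) is
constantly true we get
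\begin{equation}
  \label{eq:top}
  e_w(\top)(b) \;=\; (b \in A_i \,\vee\, w).
\end{equation}

\begin{lemma}
  \label{lem:cover}
  Suppose that \(\chi\) is definable and that \(Z\) is the union of
  two subobjects \(U\) and \(V\). Then internally, for all
  \(i \in I\), \(b \in B_i\) and \(\gamma : B_i \to Z\),
  \[
    b \in A_i \quad\vee\quad \im \gamma \subseteq U \quad\vee\quad
    \im \gamma \subseteq V.
  \]
\end{lemma}

\begin{proof}
  Let \(w(\gamma)\) be the disjunction of the last two formulas. The
  lifting structures \(e_{w(\gamma)}(a)\) and \(e_\top(a)\) on
  \(\Omega \times Z \to Z\) have the same restrictions to \(U\) and to
  \(V\). They correspond to two maps from \(Z\) to the object
  representing \(\bar{\chi}_{\Omega \to 1}\). These maps agree on
  \(U\) and on \(V\), so they are equal, and so are the two
  structures. Now take \(a = \top\) and use \eqref{eq:top}.
\end{proof}

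\subsection{Linear intervals and detachable diagonals}

By an interval we mean an object \(\II\) with global elements \(0\)
and \(1\). We describe Kan fibrations internally, following Orton and
Pitts \cite{ortonpitts}.

\begin{defn}
  \label{def:kan}
  Fix a subobject \(\Phi \subseteq \Omega\) containing \(\bot\). A
  \emph{Kan fibration structure} is a lifting structure for the family
  \[
    \{ x \in \II \mid x = \epsilon \,\vee\, \varphi \} \;\subseteq\; \II,
    \qquad (\epsilon, \varphi) \in 2 \times \Phi.
  \]
\end{defn}

For \(\Phi = \Omega\) this is the family of pushout products of
monomorphisms with endpoint inclusions, and for \(\Phi = \{\bot\}\) it
defines Hurewicz fibrations. In every case the member at
\((0, \bot)\) is the endpoint inclusion \(\{0\} \subseteq \II\).

\begin{defn}
  Write \(\partial(x)\) for the formula \(x = 0 \vee x = 1\). We say
  \(\II\) is \emph{trivial} if \(\forall x\; \partial(x)\) holds. It
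  is \emph{linear} if it has a partial order with least element \(0\)
  and greatest element \(1\) satisfying
  \(\forall x, y\; (x \leq y \vee y \leq x)\). Following \cite{swan},
  it has \emph{detachable diagonal} if it satisfies
  \(\forall x, y\; \bigl(x = y \vee (x = y \to \partial(x))\bigr)\).
\end{defn}

\begin{thm}
  \label{thm:nondef}
  Suppose that \(\II\) is linear, or that it has disjoint endpoints
  and detachable diagonal. Let \(m\) be a family of monomorphisms
  whose member at some global element of \(I\) is
  \(\{0\} \subseteq \II\). If \(\chi\) is definable, then \(\II\) is
  trivial.
\end{thm}

\begin{proof}
  Given a cover \(\II \times \II = U \cup V\), apply Lemma
  \ref{lem:cover} to this member, with \(b = 1\) and
  \(\gamma(y) = (x, y)\). For every \(x \in \II\) we get
  \[
    1 = 0 \quad\vee\quad \forall y\; U(x, y) \quad\vee\quad
    \forall y\; V(x, y).
  \]
  In the linear case let \(U\) be \(x \leq y\) and let \(V\) be
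  \(y \leq x\). Each of the first two alternatives gives
  \(x \leq 0\), and the third gives \(1 \leq x\).

  In the other case let \(U\) be \(x = y\) and let \(V\) be
  \(x = y \to \partial(x)\). The first alternative is false, the
  second gives \(x = 0\), and the third gives \(\partial(x)\) on
  taking \(y = x\).
\end{proof}

This recovers the non definability statements of \cite[Section
8.4]{swan}.

\begin{cor}[Swan]
  In a non degenerate topos, Kan fibration structures are not
  definable if \(\II\) is linear and non trivial, or if \(\II\) is
  connected with disjoint endpoints and detachable diagonal.
\end{cor}

\begin{proof}
  Apply Theorem \ref{thm:nondef}. A trivial interval with disjoint
  endpoints is isomorphic to \(1 + 1\), and so is not connected.
\end{proof}

\begin{cor}[Sattler, Swan]
  In simplicial sets, none of the following families generates a
  definable awfs.
  \begin{enumerate}
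  \item Over the codomain fibration: the pushout products of endpoint
    inclusions with all monomorphisms; those with locally decidable
    monomorphisms; the horn inclusions, indexed by a discrete
    simplicial set.
  \item As set indexed families: the pushout products of endpoint
    inclusions with subobjects of representables; those with boundary
    inclusions.
  \end{enumerate}
\end{cor}

\begin{proof}
  The interval \(\Delta_1\) is linear and non trivial, and each family
  in the first list has \(\{0\} \subseteq \Delta_1\) as a member. So
  Theorem \ref{thm:nondef} applies.

  For a set indexed family, a structure on \(\Omega \times Z \to Z\)
  chooses an extension for each index \(i\) and each pair of actual
  morphisms \(\gamma\) and \(a\). The proof of Lemma \ref{lem:cover}
  applies unchanged if we let \(w(\gamma)\) be the truth value of
  ``\(\gamma\) factors through \(U\) or through \(V\)'', viewed as a
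  global element of \(\Omega\). Both families in the second list
  contain the inclusion of an open box in
  \(Z := \Delta_1 \times \Delta_1\). Let \(U\) and \(V\) be the two
  triangles of \(Z\) and let \(\gamma = 1_Z\). Then \(w(\gamma)\) is
  false, so definability would force the open box to be the whole
  square.
\end{proof}

\subsection{Tininess from definability}

\begin{thm}
  \label{thm:converse}
  Let \(\II\) be an interval with disjoint endpoints in a topos. For
  any \(\Phi\) as in Definition \ref{def:kan}, Kan fibration
  structures are definable if and only if \((-)^\II\) has a right
  adjoint.
\end{thm}

\begin{proof}
  Here \(\hom(B, -)\) is \((-)^\II\) followed by pullback along
  \(2 \times \Phi \to 1\), and the latter functor has a right
  adjoint. So \((\Leftarrow)\) follows from Theorem \ref{thm:main}.

  For \((\Rightarrow)\) we must show that the presheaf
  \(P_T(Z) := \CC(Z^\II, T)\) is representable for every object
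  \(T\). Read pointwise in \(T\), formula \eqref{eq:ext} also defines
  extensions of maps into \(\Omega^T\), with \(w \in \Omega^T\). So a
  map \(w : Z^\II \to \Omega^T\) gives a structure
  \(e_{w(\gamma)}(a)\) on \(\Omega^T \times Z \to Z\). Conversely, a
  structure \(s\) gives a map \(Z^\II \to \Omega^T\), namely
  \[
    \gamma \;\mapsto\; s\bigl((0, \bot), \gamma, \top\bigr)(1).
  \]
  Both constructions are natural in \(Z\). Since \(1 \neq 0\),
  equation \eqref{eq:top} shows that the first followed by the second
  is the identity. Hence \(P_{\Omega^T}\) is a retract of the
  representable presheaf \(\bar{\chi}_{\Omega^T \to 1}\). Idempotents
  split in \(\CC\), so \(P_{\Omega^T}\) is representable. Taking
  \(T = 1\), so is \(P_\Omega\).

  Finally, the singleton map \(T \to \Omega^T\) is a monomorphism, and
  thus the equalizer of two maps
  \(\Omega^T \rightrightarrows \Omega\). It follows that \(P_T\) is an
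  equalizer of representables, and so is representable.
\end{proof}

\section{Conclusion}

Lemma \ref{lem:formula} says that a lifting structure on \(g^\ast f\)
is a map out of a pullback of \(\hom(B, g)\), and its proof uses only
that \(\hom(m, -)\) preserves pullbacks. When \(\hom(B, -)\) is a left
adjoint such maps are classified, which is Swan's criterion. In a
topos, the structures on constant families are plentiful enough to
detect when exponentiation by the interval fails to preserve unions,
or to have a right adjoint at all.

Our non definability argument shows that structures are not determined
by their restrictions to a cover. For detachable diagonals Swan's
construction gives more than the statement of his theorem, namely a
map that is locally a Kan fibration but has no global structure. We do
not recover that example. Nor have we treated the results of
\cite{swan} on the axiom of choice and on topological Hurewicz
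fibrations. Finally, Theorem \ref{thm:converse} relies on power
objects, and we leave open whether it has an analogue in locally
cartesian closed categories without a subobject classifier.

\end{document}
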